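# A short proof of the density and trace Paley–Wiener theorems for graded affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru and He found a basis of the twisted cocenter of a graded affine Hecke algebra with arbitrary complex parameters. They proved that the trace map identifies this cocenter with the space of good forms, and they computed the dimension of the elliptic representation space. We give a short proof of all these results. It uses no tempered modules, no Langlands classification, and no case-by-case construction of modules.

## 1. Introduction

### 1.1 The theorem

Let $\Phi$ be a reduced crystallographic root system, possibly reducible or empty. Let $I$ be a set of simple roots, $W$ the Weyl group, and $V$ the complex span of $\Phi$. Fix a $W$-invariant function $k:\Phi\to\mathbb C$. Lusztig's graded Hecke algebra [Lu] is $H=\mathbb CW\otimes S(V)$. Both factors are subalgebras, and
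$$
f\,s_\alpha-s_\alpha\,s_\alpha(f)=k_\alpha\,\frac{f-s_\alpha(f)}{\alpha}\qquad(\alpha\in I,\ f\in S(V)).\tag{1}
$$
Let a finite cyclic group $\Gamma=\langle\delta\rangle$ act, not necessarily faithfully, by diagram automorphisms preserving $k$. Put $H'=H\rtimes\Gamma$.

The twisted cocenter is $H$ modulo the span of all $hh'-h'\delta(h)$. Right multiplication by $\delta$ identifies it with
$$\bar H_\delta=H\delta/[H,H\delta].$$
It also identifies the $\delta$-twisted conjugacy classes of $W$ with the $W$-conjugacy classes $C_1,\dots,C_r$ in $W\delta$.

For a $\delta$-stable subset $J\subset I$, let $V_J$ be its span, and put
$$L_J=V^{W_J\rtimes\Gamma},\qquad N_J=\{x\in W: xW_J\delta x^{-1}=W_J\delta\}.$$
We identify $L_J^*$ with $(V^*)^{W_J\rtimes\Gamma}$. An element is *elliptic in $W_J\delta$* if it lies in $W_J\delta$ and is not $W_J$-conjugate into $W_K\delta$ for any $\delta$-stable $K\subsetneq J$.

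For each $i$, choose a $\delta$-stable $J_i$ and an element $g_i\in C_i$ that is elliptic in $W_{J_i}\delta$. For example, take $J_i$ minimal such that $C_i$ meets $W_{J_i}\delta$. Write $L_i=L_{J_i}$ and $N_i=N_{J_i}$, and number the classes so that
$$\dim L_1\le\dots\le\dim L_r .$$

All modules over Hecke algebras will be finite-dimensional. The *twisted character* of an $H'$-module is the restriction of its character to $H\delta$. Let $\mathcal R=\mathcal R(H)\subset(\bar H_\delta)^*$ be the span of the twisted characters. By Clifford theory, we obtain a basis of $\mathcal R$ by choosing one extension to $H'$ of each $\delta$-stable simple $H$-module. So $\mathcal R$ is the space $R^\delta(\mathbb H)_{\mathbb C}$ of [CH].

The parabolic subalgebra $H_J=\mathbb CW_J\otimes S(V)$ equals $H_J^{ss}\otimes S(V^{W_J})$, where $H_J^{ss}=\mathbb CW_J\otimes S(V_J)$. For an $H_J^{ss}\rtimes\Gamma$-module $\sigma$ and $\nu\in L_J^*$, let $X(J,\sigma,\nu)\in\mathcal R$ be the twisted character of
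$$H'\otimes_{H_J\rtimes\Gamma}(\sigma\otimes\nu)=\bigoplus_{x\in W/W_J}x\otimes\sigma .$$
For $m\in H\delta$ and coset representatives $x,y$, write $mx=\sum_y y\,m_{yx}$ with $m_{yx}\in H_J\delta$. Then
$$X(J,\sigma,\nu)(m)=\sum_x\operatorname{tr}(m_{xx},\sigma\otimes\nu).$$
This is polynomial in $\nu$ and linear in the twisted character of $\sigma$. We may therefore allow any $\sigma\in\mathcal R(H_J^{ss})$.

A linear form $F$ on $\mathcal R$ is *good* if all the functions $\nu\mapsto F(X(J,\sigma,\nu))$ are polynomial. We have just seen that the trace form $\operatorname{tr}(m):\chi\mapsto\chi(m)$ is good. Let $\mathcal R_{\rm ind}$ be the span of the $X(J,\sigma,\nu)$ with $J\ne I$.

**Theorem** (Ciubotaru–He [CH]). *For every complex parameter function $k$:*

**(A)** *The natural map $\bigoplus_i g_i\,S(L_i)^{N_i}\to\bar H_\delta$ is bijective.*

**(B)** *The trace map is an isomorphism from $\bar H_\delta$ onto the space of good forms on $\mathcal R$.*

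**(C)** *The dimension of $\mathcal R/\mathcal R_{\rm ind}$ is the number of elliptic classes in $W\delta$.*

**(D)** *The trace map is an isomorphism from $H'/[H',H']$ onto the space of good forms for $H'$ (defined in §7).*

These are the three theorems and the corollary in the introduction of [CH]. In (B), injectivity is the density theorem and surjectivity is the trace Paley–Wiener theorem. Their prototypes for $p$-adic groups are in [Ka] and [BDK].

### 1.2 Previous work

The only proof I know of the full theorem is that of [CH]. It has three substantial inputs.

1. Linear independence, density and (C) need enough modules to separate the elliptic classes. For complex $k$ these are constructed type by type, using the geometric classification of modules in type $E$.
2. Surjectivity follows the method of [BDK]. It uses the Langlands classification and a calculus of induction and restriction operators.
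3. The groups $N_i$ enter through the theorem that elliptic classes never fuse. This is deduced from a case-by-case characterization of elliptic classes, as in [GP, Theorem 3.2.11]. Adams, He and Nie [AHN, §7] later gave a proof using Kac diagrams.

Solleveld [So1, Theorem 3.4] showed by a spectral sequence that the Hochschild homology of $H'$ does not depend on the complex parameter $k$. For real $k$ he used periodic cyclic homology and tempered modules to show that restrictions of $H$-modules span the rational representation ring of $W$ [So1, Theorem 6.5]. Also for real $k$, he described the cocenter by traces; see [So3, Theorem B], which corrects and extends [So2].

Recently He [He, §2.2] showed that traces separate linear combinations of idempotents in the cocenter of an algebra that is finite over a finitely generated center. He applied this to the trace maps of $p$-adic groups and affine Hecke algebras.

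### 1.3 What is new

The new contribution is the proof, which removes all three inputs above.

- **Modules are obtained from the cocenter.** We reverse the logic of [CH]. We first compute the cocenter without any modules (§3). This is an elementary degree-zero version of Solleveld's degeneration argument. He's lemma, which we reprove, then shows that the required virtual modules exist, uniformly in $\Phi$, $\delta$ and $k$ (§4).
- **One triangular system gives density, surjectivity and (C)** (§5). The induced character formula and its use for density follow [CH]. The further point is that every twisted character restricts on $g_iS(L_i)$ to a finite combination of point evaluations. This replaces the Langlands classification and the method of [BDK].
- **Non-fusion has a short direct proof** (§6). It needs no list of elliptic classes in exceptional types. It is the only place where the Dynkin diagrams are inspected, and it serves only to replace centralizers by normalizers in (A).

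No result of the papers just discussed is assumed. We do not reprove the supplementary result of [CH] that bases of $\mathcal R$ can be chosen to depend linearly on $k$; our argument does not need it.

## 2. Preliminaries

Filter $H$ by degree in $S(V)$. Relation (1) has two immediate consequences.

**(F1)** In $H'$, the group $W_J\rtimes\Gamma$ commutes with $S(L_J)$, and $S(V)^{W\rtimes\Gamma}$ is central.

**(F2)** For $x\in W$ and $f\in S(V)$, the difference $fx-x\cdot x^{-1}(f)$ lies in $\sum_{\ell(y)<\ell(x)}yS(V)$ and has degree less than $\deg f$.

So the associated graded algebra of $H$ is the algebra $H_0=W\ltimes S(V)$ with parameter $0$. Also $xvx^{-1}-x(v)\in\mathbb CW$ for $v\in V$.

We will use the identity
$$[ab,m]=[a,bm]+[b,ma].\tag{2}$$
It shows that a commutator space is spanned by commutators with algebra generators.

**Lemma 1.** *An element $g\in W_J\delta$ is elliptic in $W_J\delta$ if and only if it fixes no nonzero vector of $V_J$. In that case $V^g=L_J$.*

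*Proof.* Suppose $g=w\delta$ fixes $0\neq v\in V_J$. We may take $v$ real and, after $W_J$-conjugation, dominant for $J$. Then $\delta v$ is dominant and $W_J$-conjugate to $v$, so $\delta v=v=wv$. Hence $w\in W_K$ for the proper $\delta$-stable subset $K=\{\alpha\in J:\langle v,\alpha^\vee\rangle=0\}$.

Conversely, for $\delta$-stable $K\subsetneq J$, the coset $W_K\delta$ fixes the sum of the fundamental weights in $V_J$ indexed by $J\setminus K$.

Finally, $V=V_J\oplus V^{W_J}$, and $g$ acts as $\delta$ on the second summand. ∎

Let $Z_i$ be the centralizer of $g_i$ in $W$. It acts on $V^{g_i}=L_i$. Put
$$\mathcal O_i=S(L_i)^{Z_i},\qquad E=\bigoplus_i g_i\mathcal O_i .$$
We regard $E$ as a subspace of $H\delta$ and also of $H_0\delta$.

## 3. The cocenter

**Proposition 2.** $H\delta=E\oplus[H,H\delta]$.

*Proof.* Put $M=H\delta$ and $M_0=H_0\delta$. Let $W$ act on $M$ by conjugation and on $V\otimes M$ diagonally, and let $P$ denote averaging over $W$. Define
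$$\partial:V\otimes M\to M,\qquad \partial(v\otimes m)=[v,m].$$
The kernel of $P$ on $M$ is $[\mathbb CW,M]$. Using (2) and $xvx^{-1}-x(v)\in\mathbb CW$, we get
$$[H,M]=\ker P+\operatorname{im}\partial,\qquad P\partial P=P\partial.\tag{3}$$

Write $\partial_0$ for the corresponding map on $V\otimes M_0$; it is $W$-equivariant. Write $\operatorname{gr}_p$ for the degree $p$ symbol of an element of $M_{\le p}$ or $V\otimes M_{\le p}$. Taking symbols commutes with $P$, and $\operatorname{gr}_{p+1}\partial=\partial_0\operatorname{gr}_p$.

*Step 1: the case $k=0$.* Fix $g\in W\delta$ and a basis $(u_a)$ of $(1-g)V$. The vectors $y_a=g^{-1}u_a-u_a$ form another basis of this complement to $V^g$, so $S(V)=S(V^g)[y_1,y_2,\dots]$. For $f\in S(V)$,
$$\partial_0(u_a\otimes gf)=g\,y_af,\qquad \partial_0(v\otimes gf)=0\quad(v\in V^g).\tag{4}$$
Thus $\operatorname{coker}\partial_0=\bigoplus_{g\in W\delta}gS(V^g)$. Its $W$-coinvariants are $\bigoplus_i g_i\mathcal O_i$. By (3),
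$$M_0=E\oplus[H_0,M_0].\tag{5}$$

*Step 2: cycles lift.* We claim that $\ker\partial_0$ is spanned by homogeneous elements of two kinds:

- (i) $u\otimes[v,m]-v\otimes[u,m]$, with $u,v\in V$ and $m\in M_0$;
- (ii) $v\otimes gf$, with $g\in W\delta$, $v\in V^g$ and $f\in S(V^g)$.

The relations among the variables $y_a$ are generated by $y_ay_b=y_by_a$. So by (4), the kernel on $V\otimes gS(V)$ is spanned by $V^g\otimes gS(V)$ and the elements $u_a\otimes gy_bf-u_b\otimes gy_af$. The latter are of kind (i). So is $v\otimes gy_af$ for $v\in V^g$. What remains is $V^g\otimes gS(V^g)$, and the claim follows.

An expression of kind (i), evaluated in $V\otimes M$, is killed by $\partial$. This follows from the Jacobi identity, since $[u,v]=0$ in $H$. An element of kind (ii) is $W$-conjugate to one with $g=g_i$. That expression, evaluated in $V\otimes M$, is killed by $\partial$ because of (F1). Hence:

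$(*)$ If $z_0\in\ker\partial_0$ is homogeneous of degree $p$, there is $z\in V\otimes M_{\le p}$ with $\partial z=0$ and $P\operatorname{gr}_pz=Pz_0$.

*Step 3: conclusion.* A commutator of homogeneous elements in $H_0\rtimes\Gamma$ is the symbol of the same commutator in $H'$. So (5) and induction on degree give $M=E+[H,M]$.

Suppose that $m\in E\cap[H,M]$ is nonzero, of degree $n$. By (3), $Pm=P\partial c$ for some $p$ and some $c\in V\otimes M_{\le p}$.

If $p\ge n$, taking symbols in degree $p+1$ gives $\partial_0(P\operatorname{gr}_pc)=0$. Apply $(*)$ to $z_0=P\operatorname{gr}_pc$, and replace $c$ by $P(c-z)$. The new element lies in $V\otimes M_{\le p-1}$, and $P\partial c$ is unchanged by (3).

We may therefore assume $p=n-1$, where $M_{\le-1}=0$. Then $P\operatorname{gr}_nm=P\partial_0\operatorname{gr}_{n-1}c$. So $\operatorname{gr}_nm$ is a nonzero element of $E\cap[H_0,M_0]$, contradicting (5). ∎

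## 4. Every class function comes from a virtual module

The next lemma and its proof appear in [He, §2.2].

**Lemma 3.** *Let $A$ be a $\mathbb C$-algebra that is a finite module over a finitely generated central subalgebra $Z$. Let $b\in A$ be a linear combination of idempotents. If $b$ has trace zero on every finite-dimensional $A$-module, then $b\in[A,A]$.*

*Proof.* Suppose first that $A$ is finite-dimensional, with simple modules $Y_a$. Every idempotent is a sum of primitive ones. The conjugacy classes of primitive idempotents have representatives $\varepsilon_a$, where $\varepsilon_a$ has trace $1$ on $Y_a$ and trace $0$ on the other simple modules. Conjugate elements agree modulo $[A,A]$. Hence $b\equiv\sum_a\operatorname{tr}(b,Y_a)\,\varepsilon_a=0$.

In general, $\bar A=A/[A,A]$ is a finite $Z$-module. Suppose the image $\bar b$ is nonzero, and choose a maximal ideal $\mathfrak m$ of $Z$ containing its annihilator. By Krull's intersection theorem, every element of $\bigcap_n\mathfrak m^n\bar A$ is killed by an element of $1+\mathfrak m$. So $\bar b\notin\mathfrak m^n\bar A$ for some $n$. But $\bar A/\mathfrak m^n\bar A$ is the cocenter of $A/\mathfrak m^nA$, which is finite-dimensional by the Nullstellensatz. This contradicts the first case. ∎

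**Proposition 4.** *Every $W$-invariant function on $W\delta$ is the restriction of an element of $\mathcal R$.*

*Proof.* Otherwise some nonzero $b=\sum_i a_ig_i$, with $a_i\in\mathbb C$, has trace zero on all $H'$-modules. Each $g_i$ has finite order, so it is a linear combination of idempotents of $H'$. The algebra $H'$ is finite over the finitely generated central subalgebra $S(V)^{W\rtimes\Gamma}$. Lemma 3 therefore gives $b\in[H',H']$.

By (2), $[H',H']=[H,H']+[\delta,H']$. The component of this $\Gamma$-graded space in $H\delta$ is $[H,H\delta]+[\delta,H]=[H,H\delta]$. Thus $b\in E\cap[H,H\delta]$, contradicting Proposition 2. ∎

## 5. Proof of (B) and (C)

**Lemma 5.** *Let $J$ be $\delta$-stable with $\dim L_J\ge\dim L_i$. For $f\in S(L_i)$, $\sigma\in\mathcal R(H_J^{ss})$ and $\nu\in L_J^*$,*
$$X(J,\sigma,\nu)(g_if)=\sum_{\substack{x\in W/W_J\\ x^{-1}g_ix\in W_J\delta}}\sigma(x^{-1}g_ix)\,f(x\nu).$$
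*The sum is empty if $\dim L_J>\dim L_i$.*

*Proof.* By linearity, assume $\sigma$ is a module. Filter the induced module by
$$Y_n=\sum_{u\in W_{J_i},\ \ell(y)\le n}uy\otimes\sigma .$$
These subspaces are stable under $g_i$. Let $x=uy$ be as in the sum. Since $f$ commutes with $u$ and is fixed by it, (F2) gives
$$f\cdot(x\otimes s)\equiv x\otimes x^{-1}(f)s\pmod{Y_{n-1}}.$$
We may compute the trace on the associated graded space. There $f$ preserves each summand $x\otimes\sigma$, while $g_i$ permutes the summands.

The summand $x\otimes\sigma$ is preserved by $g_i$ exactly when $x^{-1}g_ix\in W_J\delta$. In that case
$$x^{-1}L_i=V^{x^{-1}g_ix}\supseteq L_J,$$
and the hypothesis on dimensions forces equality. So $x^{-1}(f)$ lies in $S(L_J)$ and acts by the scalar $f(x\nu)$. The summand contributes $\sigma(x^{-1}g_ix)f(x\nu)$. ∎

Apply Proposition 4 to $H^{ss}_{J_j}$. It gives $\sigma_j\in\mathcal R(H^{ss}_{J_j})$ whose restriction to $W_{J_j}\delta$ is the indicator function of the $W_{J_j}$-class of $g_j$. Put
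$$\chi_{j,\nu}=\frac{X(J_j,\sigma_j,\nu)}{|Z_jW_{J_j}/W_{J_j}|}\qquad(\nu\in L_j^*).$$
The element $x^{-1}g_ix$ is $W_{J_j}$-conjugate to $g_j$ if and only if $i=j$ and $x\in Z_jW_{J_j}$. So for $f\in\mathcal O_i$, Lemma 5 gives
$$
\chi_{j,\nu}(g_if)=\begin{cases}0,& i<j,\\ f(\nu),& i=j.\end{cases}\tag{6}
$$

**Density.** By Proposition 2, a nonzero element of $\bar H_\delta$ is represented by $m=\sum_{i\le j}g_if_i$, with $f_i\in\mathcal O_i$ and $f_j\ne0$. By (6), $\chi_{j,\nu}(m)=f_j(\nu)$, which is nonzero for some $\nu$. So the trace map is injective.

**The $\chi_{j,\nu}$ span $\mathcal R$.** Define
$$\mathcal R_j=\{\chi\in\mathcal R:\ \chi(g_i\mathcal O_i)=0\text{ for all }i<j\}.$$
Then $\mathcal R_1=\mathcal R$, and $\mathcal R_{r+1}=0$ by Proposition 2. By (6), $\chi_{j,\nu}\in\mathcal R_j$.

By (F1), $g_j$ commutes with $S(L_j)$, so they can be simultaneously triangularized on any $H'$-module. Hence for each $\chi\in\mathcal R$ there are finitely many $c_a\in\mathbb C$ and $\nu_a\in L_j^*$ such that
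$$\chi(g_jf)=\sum_a c_a\,f(\nu_a)\qquad\text{for all }f\in S(L_j).$$
If $\chi\in\mathcal R_j$, then (6) shows that $\chi-\sum_ac_a\chi_{j,\nu_a}\in\mathcal R_{j+1}$. Therefore
$$\mathcal R_j=\mathcal R_{j+1}+\operatorname{span}\{\chi_{j,\nu}:\nu\in L_j^*\}.\tag{7}$$

**Surjectivity.** Let $F$ be a good form that vanishes on $\mathcal R_{j+1}$. The function $f(\nu)=F(\chi_{j,\nu})$ is a polynomial on $L_j^*$. For $z\in Z_j$, (6) gives $\chi_{j,z\nu}-\chi_{j,\nu}\in\mathcal R_{j+1}$. So $f$ is $Z_j$-invariant, that is, $f\in\mathcal O_j$.

The good form $F-\operatorname{tr}(g_jf)$ vanishes on $\mathcal R_{j+1}$, by the definition of that space. It vanishes on every $\chi_{j,\nu}$ by (6). By (7), it vanishes on $\mathcal R_j$.

Starting from an arbitrary good form, apply this for $j=r,r-1,\dots,1$. We find that the form is a sum of trace forms. This proves (B).

**The elliptic quotient.** By Lemma 1, the class $C_i$ is elliptic in $W\delta$ exactly when $L_i=0$, or equivalently $J_i=I$. So the elliptic classes are $C_1,\dots,C_t$ for some $t$. The map
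$$\mathcal R\to\mathbb C^t,\qquad\chi\mapsto(\chi(g_1),\dots,\chi(g_t))$$
is onto by Proposition 4, and its kernel is $\mathcal R_{t+1}$.

The last assertion of Lemma 5 gives $\mathcal R_{\rm ind}\subset\mathcal R_{t+1}$. By (7), $\mathcal R_{t+1}$ is spanned by the $\chi_{j,\nu}$ with $j>t$, and these lie in $\mathcal R_{\rm ind}$. Thus $\mathcal R/\mathcal R_{\rm ind}\cong\mathbb C^t$, which proves (C). ∎

## 6. Proof of (A)

Since $W_{J_i}$ acts trivially on $L_i$, the next proposition gives $\mathcal O_i=S(L_i)^{N_i}$. Part (A) is then Proposition 2. The reduction to a single component in its proof follows the outline of [GP] and [CH].

**Proposition 6.** *If $g$ is elliptic in $W_J\delta$, then $N_J=W_J\,Z_W(g)$.*

We first record a standard observation.

**(N)** Suppose $K\subset I$ is a union of mutually orthogonal sets $K_0,\dots,K_{m-1}$, with $\delta K_a=K_{a+1}$ for $a\in\mathbb Z/m$. Then $h\mapsto h^m|_{V_{K_0}}$ induces a bijection from the $W_K$-classes in $W_K\delta$ to the $W_{K_0}$-classes in $W_{K_0}\delta^m$. Elliptic classes correspond to elliptic classes.

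Indeed, successive conjugations by elements of $W_{K_1},\dots,W_{K_{m-1}}$ bring $h$ to the form $w\delta$ with $w\in W_{K_0}$. The image of this element is $w\delta^m$. For $x\in W_{K_0}$, conjugation by $x\,\delta(x)\cdots\delta^{m-1}(x)$ replaces $w$ by $xw\,\delta^m(x)^{-1}$. This gives the bijection. The fixed vectors of $h$ in $V_K$ are the sums $v+hv+\dots+h^{m-1}v$ with $v\in V_{K_0}$ fixed by $h^m$. So Lemma 1 gives the last assertion.

*Proof of Proposition 6.* The space $L_J$ contains the sum of the fundamental weights indexed by $I\setminus J$, whose stabilizer in $W$ is $W_J$. So $W_J\delta$ is the set of elements of $W\delta$ that fix $L_J=V^g$ pointwise. This gives $W_JZ_W(g)\subset N_J$.

Conversely, let $n\in N_J$. We must show that $ngn^{-1}$ is $W_J$-conjugate to $g$. Since $n$ normalizes $W_J$, we may multiply it by an element of $W_J$ and assume $n(J)=J$. Then $n\delta n^{-1}\delta^{-1}$ lies in $W_J$ and preserves $J$. It is therefore trivial, so $n$ commutes with $\delta$.

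The question splits over the $\delta$-orbits of connected components of $I$. By (N), we may assume that $I$ is connected. Then $\delta$ acts on $I$ with order at most $3$.

Call a connected component of $J$ *special* if it is not of type $A$, or if $\delta$ maps it to itself nontrivially. A special component contains the multiple bond or the branch node of $I$, or the middle of the diagram if $I$ has type $A$. So there is at most one special component.

By (N), each $\delta$-orbit of non-special components carries just one elliptic class. It corresponds to the class of long cycles in a symmetric group. Both $g$ and $ngn^{-1}$ are elliptic, so it remains only to compare them on the special component $K$, if there is one. This component is stable under $\delta$ and $n$.

Restrict everything to $V_K$, and let $\Phi_K$ be the root system with basis $K$. Let $T$ be the image of the centralizer of $g$ under
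$$\operatorname{Aut}(\Phi_K)\to\operatorname{Aut}(\Phi_K)/W_K=\operatorname{Aut}(K).$$
It suffices to show that $n|_K\in T$.

Suppose $\delta|_K\neq1$. The group $\operatorname{Aut}(K)$ embeds in the symmetric group on three letters, and $n|_K$ commutes with $\delta|_K$. So $n|_K$ is a power of $\delta|_K$. But $\delta|_K$ lies in $T$, being the image of $g$ itself.

Suppose $\delta|_K=1$. Then $K$ is not of type $A$, so $\operatorname{Aut}(K)$ is trivial unless $K$ has type $E_6$ or $D_l$. In both cases $T=\operatorname{Aut}(K)$:

- In type $E_6$, the group $\operatorname{Aut}(K)$ is generated by the image of $-1$.
- In type $D_l$, including $D_4$, the group $\operatorname{Aut}(K)$ is generated by involutions. Given an involution $\tau$, choose standard coordinates in which it changes one sign. The signed permutation $g$ has no nonzero fixed vector, so each of its disjoint cycles has an odd number of sign changes. Any one of these cycles commutes with $g$ and maps to $\tau$. ∎

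## 7. Proof of (D)

Let $\mathcal R'$ be the span of the characters of $H'$-modules. Consider any $J\subset I$ and any simple $H_J^{ss}$-module $\sigma$. Let $\Delta\subset\Gamma$ be the stabilizer of $(J,\sigma)$, and let $\tilde\sigma$ be an extension of $\sigma$ to $H_J^{ss}\rtimes\Delta$. Extensions exist because $\Delta$ is cyclic. As in [CH], a linear form $F$ on $\mathcal R'$ is *good* if, for all such data,
$$\nu\mapsto F\bigl(\operatorname{ch}\operatorname{Ind}_{H_J\rtimes\Delta}^{H'}(\tilde\sigma\otimes\nu)\bigr)$$
is polynomial on $(V^*)^{W_J\rtimes\Delta}$. Trace forms are good, as in §1.1.

For $\gamma\in\Gamma$, let $\mathcal R^\gamma$ be the space $\mathcal R$ formed with $\gamma$ in place of $\delta$. For $\chi\in\mathcal R^\gamma$, define a linear function $\iota_\gamma\chi$ on $H'$ by
$$\iota_\gamma\chi(m)=\sum_{\eta\in\Gamma}\chi(\eta m\eta^{-1})\qquad(m\in H\gamma),$$
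and by zero on $H\gamma'$ for $\gamma'\ne\gamma$.

Suppose $\Delta$ is a subgroup of $\Gamma$ containing $\gamma$, and $\chi$ comes from an $H\rtimes\Delta$-module $Y$. Orthogonality of the characters $\psi$ of $\Delta$ gives
$$\iota_\gamma\chi=\sum_{\psi}\psi(\gamma)^{-1}\operatorname{ch}\operatorname{Ind}_{H\rtimes\Delta}^{H'}(Y\otimes\psi).\tag{8}$$
Taking $\Delta=\langle\gamma\rangle$ shows that $\iota_\gamma\mathcal R^\gamma\subset\mathcal R'$.

**Injectivity.** Suppose $\mathcal R'$ kills $\sum_\gamma m_\gamma$, where $m_\gamma\in H\gamma$. Then $\mathcal R^\gamma$ kills $\sum_\eta\eta m_\gamma\eta^{-1}$, so this sum lies in $[H,H\gamma]$ by (B). It is congruent to $|\Gamma|\,m_\gamma$ modulo $[H',H']$. Hence every $m_\gamma$ lies in $[H',H']$.

**Surjectivity.** Let $F$ be good. We claim that each $F\circ\iota_\gamma$ is good on $\mathcal R^\gamma$.

For a $\gamma$-orbit $\Omega\subset I$, let $\omega_\Omega$ be the sum of the fundamental coweights indexed by $\Omega$. For $\gamma$-stable $J$, the $\omega_\Omega$ with $\Omega\subset I\setminus J$ form a basis of $(V^*)^{W_J\rtimes\langle\gamma\rangle}$.

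If $I\setminus J$ is a single orbit $\Omega$, then every subgroup of $\Gamma$ stabilizing $J$ fixes $\omega_\Omega$. In this case (8) and the goodness of $F$ show that $F(\iota_\gamma X(J,\sigma,\nu))$ is polynomial in $\nu$.

For general $J$ and $\Omega\subset I\setminus J$, induction in stages gives
$$X(J,\sigma,\nu+t\omega_\Omega)=X\bigl(I\setminus\Omega,\ \sigma',\ (t+c)\,\omega_\Omega\bigr),$$
with $\sigma'$ and $c$ independent of $t$. So $F(\iota_\gamma X(J,\sigma,\nu))$ is polynomial in each coordinate of $\nu$ separately.

A function $\varphi$ on $\mathbb C^n$ with this property is a polynomial [Ca]. To recall the argument: by induction on $n$ and the uncountability of $\mathbb C$, there is a $d$ such that $\varphi(\cdot,t)$ is a polynomial of degree at most $d$ for infinitely many $t$. For those $t$, interpolation gives $\varphi(x,t)=\sum_a q_a(x)\varphi(x_a,t)$, with fixed points $x_a$ and fixed polynomials $q_a$. Both sides are polynomial in $t$, so the identity holds for all $t$. This proves the claim.

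By (B), $F\circ\iota_\gamma=\operatorname{tr}(m_\gamma)$ for some $m_\gamma\in H\gamma$. Every $\theta\in\mathcal R'$ satisfies $|\Gamma|\,\theta=\sum_\gamma\iota_\gamma(\theta|_{H\gamma})$. Hence
$$F(\theta)=\theta\Bigl(|\Gamma|^{-1}\sum_\gamma m_\gamma\Bigr),$$
so $F$ is a trace form. ∎
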